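\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}\newcommand{\sm}{\mathsf{m}}
\allowdisplaybreaks

\title{Critical non-local spatial branching processes conditioned on survival, without regular variation}
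\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a critical non-local branching Markov process or superprocess which dies out and whose mean semigroup has the usual Perron--Frobenius behaviour. Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez proved Kolmogorov and Yaglom limits when the spatially averaged branching mechanism is regularly varying with index $1+\alpha$, $\alpha\in(0,1]$, and a moment of order $1+\delta$ is bounded. We obtain exact asymptotics with no assumption on reproduction beyond first moments.

The first main result gives an asymptotic equivalent of the survival probability, together with a local version and an error term. The second gives the conditional Laplace transform of the population, uniformly over all scales, and its limiting composition. Both are expressed through the survival probabilities of slightly supercritical perturbations of $X$. The averaged mechanism cannot be used instead: it may give the wrong constant when $\alpha>0$ and the wrong order of magnitude when $\alpha=0$.
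\end{abstract}

\section{Introduction}

For a critical single-type branching process in continuous time, the survival probability solves $w'=-\Psi(w)$, where $\Psi$ is the branching mechanism. The same equation gives the Laplace transform of the population. Thus the Kolmogorov and Yaglom problems have an answer for every offspring law, and regular variation only serves to simplify it. In this article we find the corresponding answer for non-local branching Markov processes and superprocesses.

Single-type processes with $\Psi(a)=a^{1+\alpha}\ell(a)$, where $\ell$ is slowly varying and $\alpha\in(0,1]$, were treated by Zolotarev \cite{Z} and Slack \cite{S}. Their theorems were carried over to finitely many types by Vatutin \cite{V} and Goldstein and Hoppe \cite{GH}, and to countably many types in \cite{VDT}. For $\alpha=0$, Nagaev and Wachtel \cite{NW} found a conditional limit theorem with a non-linear normalisation. Its continuous-time and continuous-state versions are due to Pakes \cite{P} and to Ren, Yang and Zhao \cite{RYZ}.

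On general state spaces, the finite variance case is treated in \cite{HHKW,HKMPR}. Infinite variance was considered by Hering and Hoppe \cite{HH} (see also \cite{AH}) for particle systems, and by Ren, Song and Sun \cite{RSS} for superprocesses with local stable branching. The closest work to ours is that of Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}, which covers both kinds of non-local process. They average the branching mechanism against the eigenvectors of the mean semigroup, assume that the result is regularly varying with $\alpha\in(0,1]$, and impose a uniform moment condition. They leave the case $\alpha=0$ open.

We remove the regular variation and moment assumptions and weaken the mixing assumption. This requires a different effective mechanism. Suppose that the survival probability is currently decaying at a small exponential rate $\lambda$. As a function of the starting point, it then almost solves the stationary equation for the probability of eternal survival of a process with growth rate $\lambda$. We prove that the critical process follows this family of stationary solutions as $\lambda\downarrow0$, in the spirit of an adiabatic approximation. The difficulty is that, in general, a relative error $o(1)$ in the rate can accumulate to an unbounded factor in the probability. The errors must be shown to be summable.

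Survival of slightly supercritical processes is a classical subject, going back to Haldane \cite{Hal}; see Hoppe \cite{Ho} for the multi-type case. We are not aware of an earlier use of it for the present purpose.

\section{Non-local spatial branching processes}

The models are those of \cite{CKM}. Let $E$ be a Lusin space. We write $B(E)$, $B^+(E)$ and $B_1^+(E)$ for the bounded measurable functions with values in $\mathbb R$, $[0,\infty)$ and $[0,1]$, and $\|\cdot\|$ for the supremum norm. The finite measures on $E$ form the space $M(E)$, and $\ip f\mu=\int f\,\dd\mu$. Motion is governed by a Markov semigroup $(\sP_t,t\ge0)$, possibly with killing.

\subsection{Non-local branching Markov processes}

In a branching Markov process (BMP), particles move independently according to $\sP$. A particle at $x$ is replaced at rate $\beta(x)$, where $\beta\in B^+(E)$, by a random configuration $x_1,\dots,x_N$ with expectation operator $\mathcal E_x$. The state at time $t$ is the finite counting measure $X_t=\sum_i\delta_{x_i(t)}$. For $g\in B_1^+(E)$ put
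\begin{align*}
\sU_t[g](x)&=\EE_{\delta_x}\Big[1-\prod_i\big(1-g(x_i(t))\big)\Big],\\
\sA[g](x)&=\beta(x)\,\mathcal E_x\Big[\prod_{i=1}^N(1-g(x_i))-1+\sum_{i=1}^Ng(x_i)\Big].
\end{align*}
Also put $\sm[f](x)=\mathcal E_x[\sum_i f(x_i)]$ and $\sB f=\beta(\sm[f]-f)$.

\subsection{Non-local superprocesses}

A superprocess (SP) is specified by $\mathsf b\in B(E)$, by $\mathsf c,\beta\in B^+(E)$, and by kernels $\Pi$, $\gamma$ and $\Gamma$ from $E$ to $(0,\infty)$, $E$ and $M(E)\setminus\{0\}$ respectively. It is required that $\int(y\wedge y^2)\Pi(x,\dd y)$ be bounded and that $\sm[1]\le1$, where now $\sm[f](x)=\gamma(x,f)+\int\ip f\nu\Gamma(x,\dd\nu)$. Put $\sB f=\mathsf bf+\beta(\sm[f]-f)$ and, for $g\in B^+(E)$,
\begin{align*}
\sA[g](x)={}&\mathsf c(x)g(x)^2+\int(\e^{-yg(x)}-1+yg(x))\Pi(x,\dd y)\\
&+\beta(x)\int(\e^{-\ip g\nu}-1+\ip g\nu)\Gamma(x,\dd\nu).
\end{align*}
The SP is the $M(E)$-valued Markov process with $\EE_\mu[\e^{-\ip g{X_t}}]=\e^{-\ip{\sU_t[g]}\mu}$, where $\sU_t[g]$ is the locally bounded non-negative solution of
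\begin{equation}\label{evol}
\sU_t[g]=\sP_tg+\int_0^t\sP_{t-s}\big[\sB\sU_s[g]-\sA[\sU_s[g]]\big]\dd s ;
\end{equation}
see \cite[Chapter 2]{Li}. Under (A1) below, \eqref{evol} also holds for a BMP; see \cite[Chapter 8]{HK}. This lets us treat the two models together.

In both cases let $\sT_tf(x)=\EE_{\delta_x}[\ip f{X_t}]$, and let $\zeta$ be the extinction time. Put $u_t=\sU_t[1]$ for a BMP and $u_t=\lim_{\theta\to\infty}\sU_t[\theta]$ for an SP. Then
\begin{equation}\label{ext}
\PP_{\sum_i\delta_{x_i}}(\zeta\le t)=\prod_i(1-u_t(x_i)),\qquad\text{resp.}\qquad\PP_\mu(\zeta\le t)=\e^{-\ip{u_t}\mu}.
\end{equation}

\section{Assumptions and main results}

An \emph{initial state} is a non-zero element of $M(E)$, which must be a counting measure for a BMP. We make three assumptions.

\begin{description}
\item[(A1)] For a BMP, $\sup_x\mathcal E_x[N]<\infty$.
\item[(A2)] There are a strictly positive $\varphi\in B^+(E)$ and $\tp\in M(E)$ such that $\sT_t\varphi=\varphi$, $\tp\,\sT_t=\tp$, $\ip\varphi\tp=1$ and
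\[
\lim_{t\to\infty}\ \sup_{x\in E,\,f\in B_1^+(E)}\big|\varphi(x)^{-1}\sT_tf(x)-\ip f\tp\big|=0 .
\]
We normalise so that $\|\varphi\|\le1$.
\item[(A3)] $\PP_\mu(\zeta<\infty)=1$ for every initial state $\mu$.
\end{description}

The Markov semigroup $\sQ_tf=\sT_t[\varphi f]/\varphi$ has invariant law $\pi=\varphi\tp$. The averaged mechanism of \cite{CKM} is $a\bar\kappa(a)$, where
\[
k_a=\frac{\sA[a\varphi]}{a\varphi},\qquad \bar\kappa(a)=\pi(k_a)=\frac{\ip{\sA[a\varphi]}\tp}a .
\]

\begin{remark}\label{remH}\rm
In \cite{CKM}, hypothesis (H1) is (A1). Hypothesis (H2) is the stronger form of (A2) in which
\[
\Delta_t=\sup_{x,\,f\ge0}\Big|\frac{\sT_tf(x)}{\varphi(x)\ip f\tp}-1\Big|
\]
is finite for all $t>0$ and tends to $0$. Hypothesis (H3) is (A3) for $\mu=\delta_x$. For a BMP this is the same as (A3). For an SP, (A3) is a consequence of the Kolmogorov estimate stated in \cite{CKM}, so it excludes no process for which that estimate holds.

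We assume none of their three other hypotheses. Of these, (H4) says that $\bar\kappa$ is regularly varying at $0$ with index $\alpha\in(0,1]$, and (H6) provides excursion measures. Finally, (H5) asks that, for some $\delta\in(0,1)$, the function $\beta\varphi^{-1}\mathcal E_\cdot[(N-1)^\delta\sum_i\varphi(x_i)]$, resp.
\[
\int_{(1,\infty)}y^{1+\delta}\Pi(\cdot,\dd y)+\frac\beta\varphi\int(1\vee\ip1\nu^\delta)\ip\varphi\nu\Gamma(\cdot,\dd\nu),
\]
be bounded.
\end{remark}

We now define the effective mechanism. For $\lambda\ge0$, let $X^\lambda$ be the BMP in which every particle also splits in two, at its own position, at rate $\lambda$. For an SP, let $X^\lambda$ be obtained by adding $\lambda$ to both $\mathsf b$ and $\mathsf c$. In either case the mean semigroup is $\e^{\lambda t}\sT_t$. A superscript $\lambda$ refers to this process. Put
\[
u^\lambda_\infty=\lim_{t\to\infty}u^\lambda_t,\qquad p(\lambda)=\ip{u_\infty^\lambda}\tp,\qquad \kappa(a)=\inf\{\lambda>0:p(\lambda)\ge a\}.
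\]
For a BMP, $u^\lambda_\infty(x)$ is the probability that $X^\lambda$ survives for ever, and $\kappa(a)$ is the growth rate needed to bring its $\tp$-integral up to $a$.

Lemma \ref{haldane} shows that the non-decreasing function $\kappa$ is positive and finite on some interval $(0,a_0]$, with $\kappa(0+)=0$. Define $R$ and $w$ by
\begin{equation}\label{Rw}
R(a)=\int_{a\wedge a_0}^{a_0}\frac{\dd b}{b\,\kappa(b)},\qquad R(w(t))=t,\qquad w(0)=a_0 .
\end{equation}
Thus $w'=-w\kappa(w)$. Changing $a_0$ only shifts time and does not affect the results.

\begin{theorem}[Kolmogorov's estimate]\label{K}
Let $X$ be a BMP or an SP satisfying {\rm(A1)--(A3)}. For every initial state $\mu$ and every $r>0$, as $t\to\infty$,
\begin{enumerate}
\item[\rm(i)] $\PP_\mu(\zeta>t)\sim\ip\varphi\mu\,w(t)$;
\item[\rm(ii)] $\PP_\mu(t<\zeta\le t+r)\sim r\ip\varphi\mu\,w(t)\kappa(w(t))$;
\item[\rm(iii)] $\ip{u_t}\tp=w\big(t+O(\log t)\big)$.
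\end{enumerate}
\end{theorem}

\begin{theorem}[Yaglom's theorem]\label{Y}
Let $X$ be a BMP or an SP satisfying {\rm(A1)--(A3)}. Let $\mu$ be an initial state and $f\in B^+(E)$. The following hold as $t\to\infty$.
\begin{enumerate}
\item[\rm(i)] If $\ip f\tp>0$ then, uniformly in $\theta\in(0,\infty)$,
\[
\EE_\mu\big[1-\e^{-\theta\ip f{X_t}}\,\big|\,\zeta>t\big]\sim\frac{w\big(t+R(\theta\ip f\tp)\big)}{w(t)} .
\]
\item[\rm(ii)] $\ip f{X_t}/\ip\varphi{X_t}\to\ip f\tp$ in probability under $\PP_\mu(\,\cdot\,|\,\zeta>t)$.
\end{enumerate}
\end{theorem}

Under regular variation we obtain limit laws over the whole range $\alpha\in[0,1]$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{Y}, let $\ip f\tp>0$ and suppose that $\kappa$ is regularly varying at $0$ with index $\alpha$.
\begin{enumerate}
\item[\rm(i)] If $\alpha>0$, then $\kappa(w(t))\sim1/(\alpha t)$, the function $w$ is regularly varying with index $-1/\alpha$, and
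\[
\EE_\mu\big[\e^{-w(t)\ip f{X_t}}\,\big|\,\zeta>t\big]\to1-\frac{\ip f\tp}{(1+\ip f\tp^\alpha)^{1/\alpha}} .
\]
\item[\rm(ii)] If $\alpha=0$, then for $y>0$,
\[
\PP_\mu\Big(\kappa(w(t))\,R\big(1/\ip f{X_t}\big)>y\ \Big|\ \zeta>t\Big)\to\e^{-y}.
\]
\end{enumerate}
\end{corollary}

Our last result, proved in the Appendix, compares $\kappa$ with $\bar\kappa$. Let $\bar R$ and $\bar w$ be given by \eqref{Rw} with $\bar\kappa$ in place of $\kappa$. Branching is \emph{local} if offspring are born at the position of their parent (BMP), or if $\beta=0$ (SP).

\begin{proposition}\label{prop}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}
\item[\rm(i)] If $\|\int_0^1\sQ_sk_a\,\dd s\|\to0$ as $a\to0$, then $\kappa(a)\sim\bar\kappa(a)$. This condition holds under {\rm(H5)}. It also holds under {\rm(H2)} if $\beta\sm[\varphi]/\varphi$ is bounded, and so under {\rm(H2)} alone if branching is local.
\item[\rm(ii)] Suppose that branching is local, that $\bar\kappa$ is slowly varying at $0$, and that $k_a/\bar\kappa(a)$ converges boundedly and pointwise to a function $k$. Then
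\[
\lim_{a\to0}\Big(\frac1{\kappa(a)}-\frac1{\bar\kappa(a)}\Big)=\sigma:=\int_0^\infty\pi\big(k(\sQ_sk-1)\big)\dd s .
\]
If also $\bar\kappa(a)\log(1/a)\to c\in[0,\infty]$, with $\sigma>0$ in case $c=\infty$, then
\[
\PP_\mu(\zeta>t)/\bar w(t)\to\e^{c\sigma}\ip\varphi\mu .
\]
\end{enumerate}
\end{proposition}

\section{Discussion of results and examples}

Under (H4) and (H5), Proposition \ref{prop}(i) gives $\kappa\sim\bar\kappa$. Theorem \ref{K}(i) and Corollary \ref{cor}(i) then reduce to Theorems 1 and 2 of \cite{CKM}. Even in that setting Theorem \ref{K} says more, namely
\[
\PP_\mu(t<\zeta\le t+r)\sim\frac{r\ip\varphi\mu w(t)}{\alpha t},\qquad \ip{u_t}\tp=w(t)\Big(1+O\Big(\frac{\log t}t\Big)\Big),
\]
with no condition on the slowly varying part of $\kappa$. Boundedness of $\beta\sm[\varphi]/\varphi$ is the first of the two side conditions of \cite{HH}, as recalled in \cite{CKM}. Under (H2), the second is therefore not needed.

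Two limitations should be noted. The error term in Theorem \ref{K}(iii) concerns the $\tp$-average, and we claim no rate for an individual starting point. Also, $\kappa$ is in general found by solving a stationary non-linear equation, which for finitely many types is a finite system. The second and third examples show that it cannot be replaced by $\bar\kappa$.

\bigskip\noindent{\bf Binary branching:} Let $E$ be a point and $\sA[g]=g^2$. Then $u_t=1/(1+t)$, $p(\lambda)=\lambda/(1+\lambda)$ and $\kappa(a)=a/(1-a)$. Hence $R(u_t)=t-\log t+O(1)$. For our choice of $\kappa$, the order of the error in Theorem \ref{K}(iii) is thus attained.

\bigskip\noindent{\bf Branching Brownian motion on a circle, with $\alpha=0$:} Let $\beta$ be continuous and non-constant, with average $\bar\beta$. Let branching be local, with $\mathcal E[N]=1$ and $\mathcal E[N;N>n]\sim(\log n)^{-q}$ for some $q>0$. Then (A1)--(A3) and (H2) hold, with $\varphi=1$ and $\tp$ uniform. By Karamata's theorem, $\bar\kappa(a)\sim\bar\beta(\log(1/a))^{-q}$. Proposition \ref{prop}(ii) applies with $k=\beta/\bar\beta$, and $\sigma>0$ by reversibility. Therefore
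\[
\lim_{t\to\infty}\frac{\PP_{\delta_x}(\zeta>t)}{\bar w(t)}=
\begin{cases}1,&q>1,\\ \e^{\bar\beta\sigma},&q=1,\\ \infty,&q<1.\end{cases}
\]
The process with constant rate $\bar\beta$ has survival probability asymptotic to $\bar w(t)$. It has the same mean semigroup and the same $\bar\kappa$. So these two objects do not determine even the order of the survival probability.

\bigskip\noindent{\bf Countably many types, with $\alpha\in(0,1)$:} This example shows that Theorem 1 of \cite{CKM} becomes false if (H5) is simply deleted. Let $E=\{0,2,3,\dots\}$ and $\beta=1$. For $n\ge2$, let $r_n=\lceil\log^2n\rceil$ and $q_n=c_1n^{-1-\alpha}$, where $\sum_nq_n=1$. Particles do not move, but those of type $n$ are killed at rate $r_n-1$. On branching, type $0$ produces $nr_n$ particles of type $n$ with probability $q_n/n$, and type $n$ produces $n$ particles of type $0$ with probability $1/n$. With the remaining probability there are no offspring.

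Since $\sum q_nr_n<\infty$, (A1) holds. Successive generations of type $0$ form a non-degenerate critical Galton--Watson process, so (A3) holds. The eigenvectors are
\[
\varphi(0)=1,\quad\varphi(n)=1/r_n,\qquad\tp(0)=c_0,\quad\tp(n)=c_0q_n,
\]
and $\sQ$ jumps from $0$ to $n$ at rate $q_n$ and back at rate $r_n$. As $\inf_x\sQ_1(x,0)>0$, it is uniformly ergodic. Moreover $\sQ_t(x,n)\le\e^{-r_nt}+q_n/r_n$, so $\sQ_t$ has a bounded density with respect to $\pi$ for every $t>0$. These two facts give (H2).

Write $H_m(x)=(1-x)^m-1+mx$ and $H(z)=\e^{-z}-1+z$. Then
\[
\ip{\sA[g]}\tp=c_0c_1\sum_nn^{-2-\alpha}\big(H_n(g(0))+H_{nr_n}(g(n))\big).
\]
The bound $H_m(x)\le mx\wedge(mx)^2$ justifies passing to an integral in $z=an$. With $g=a\varphi$ this gives (H4):
\[
\bar\kappa(a)\sim c_0c_1a^\alpha\int_0^\infty2H(z)z^{-2-\alpha}\dd z.
\]
Now take $g=u^\lambda_\infty$ and $a=p(\lambda)$. Lemma \ref{haldane} gives $g(0)\sim a$, since $\pi(0)>0$. The stationary equation at $n$ reads
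\[
r_ng(n)=n^{-1}\big(1-(1-g(0))^n\big)+\lambda g(n)(1-g(n)),
\]
so $nr_ng(n)\sim1-(1-g(0))^n$ uniformly in $n$. Since $\lambda a\sim\ip{\sA[g]}\tp$ by \eqref{balance} below, we obtain $\kappa\sim\vartheta\bar\kappa$, where
\[
\vartheta=\frac{\int_0^\infty(H(z)+H(1-\e^{-z}))z^{-2-\alpha}\dd z}{\int_0^\infty2H(z)z^{-2-\alpha}\dd z}<1 .
\]
The survival probability therefore exceeds the formula of \cite{CKM} by the factor $\vartheta^{-1/\alpha}$.

\section{Preliminaries}

From now on (A1)--(A3) are in force. Constants $C,C'$ depend only on the process.

\subsection{The non-linear semigroups}

The operator $\sA$ is monotone. The derivative of $\theta\mapsto\sA[\theta g](x)$ is non-decreasing and concave on $[0,1]$, and vanishes at $0$. Hence
\begin{equation}\label{Ascale}
\theta^2\sA[g]\le\sA[\theta g]\le\theta\sA[g],\qquad\theta\in[0,1].
\end{equation}
Say that a bounded measurable family $(y_s)_{s\le t}$ has \emph{drift} $(j_s)$ if
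\[
y_s=\sT_sy_0+\int_0^s\sT_{s-r}j_r\,\dd r .
\]
The semigroup $\sT$ is the perturbation of $\sP$ by the bounded operator $\sB$. By variation of constants, for any $M\ge0$ the last identity is equivalent to
\begin{equation}\label{voc}
y_s=\e^{-Ms}\sP_sy_0+\int_0^s\e^{-M(s-r)}\sP_{s-r}[(M+\sB)y_r+j_r]\dd r .
\end{equation}
Likewise, $\e^{cs}y_s$ then has drift $\e^{cs}(cy_s+j_s)$. By \eqref{evol}, $y_s=\sU^\lambda_s[g]$ has drift $\sF^\lambda[y_s]$, where
\[
\sF^\lambda[y]=\lambda y(1-y)-\sA[y].
\]

\begin{lemma}\label{comp}
Let $0\le\lambda'\le\lambda$, and let $g$ be in the domain of $\sU_t$.
\begin{enumerate}
\item[\rm(i)] $\sU_t^\lambda[g]\le\e^{(\lambda-\lambda')t}\sU_t^{\lambda'}[g]$.
\item[\rm(ii)] If $\sU_s^{\lambda'}[g]\le1$ for $s\le t$, then $\sU_t^{\lambda'}[g]\le\sU_t^\lambda[g]$.
\item[\rm(iii)] If $0\le c\le\lambda(1-\sU_s^\lambda[g])$ and $\e^{c(t-s)}\sU^\lambda_s[g]\le1$ for $s\le t$, then $\sU_t[\e^{ct}g]\le\sU_t^\lambda[g]$.
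\end{enumerate}
\end{lemma}

\begin{proof}
On a bounded part of its domain, $M+\sB+\sF^\lambda$ is Lipschitz, and it is monotone if $M$ is large. Indeed, its non-local terms are monotone and its local terms are Lipschitz functions of $y(x)$. Suppose that $z_s$ has drift at most $\sF^\lambda[z_s]$. Then \eqref{voc} and Gr\"onwall's lemma, applied to $\|(z_s-\sU_s^\lambda[z_0])^+\|$, show that $z_t\le\sU^\lambda_t[z_0]$. The same holds with both inequalities reversed.

Let $y_s=\sU_s^\lambda[g]$. By \eqref{Ascale}, $z_s=\e^{-(\lambda-\lambda')s}y_s$ has drift at most
$\lambda'z_s-\lambda z_sy_s-\sA[z_s]\le\sF^{\lambda'}[z_s]$, which gives (i). Part (ii) holds because $\sF^{\lambda'}\le\sF^\lambda$ on $B_1^+(E)$. For (iii), $z_s=\e^{c(t-s)}y_s$ has drift at least $(\lambda(1-y_s)-c)z_s-\sA[z_s]\ge\sF^0[z_s]$.
\end{proof}

For an SP, the cumulant semigroup has the canonical representation
\[
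\sU_t[g](x)=l_t(x,g)+\int_{M(E)\setminus\{0\}}(1-\e^{-\ip g\nu})L_t(x,\dd\nu),
\]
where $l_t$ and $L_t$ are kernels \cite[Chapter 2]{Li}. For a BMP, let $L_t(x,\cdot)$ be the law of $X_t$ under $\PP_{\delta_x}$, restricted to non-zero measures. For $g\in B_1^+(E)$ put $\sW_t[g]=\sU_t[\varphi g]/\varphi$, and define a kernel $\sD_t[g]$ by
\[
\varphi(x)\,\sD_t[g]f(x)=
\begin{cases}
\EE_{\delta_x}\big[\sum_i(\varphi f)(x_i(t))\prod_{j\ne i}(1-(\varphi g)(x_j(t)))\big]&\text{(BMP)},\\[3pt]
l_t(x,\varphi f)+\int\ip{\varphi f}\nu\e^{-\ip{\varphi g}\nu}L_t(x,\dd\nu)&\text{(SP)}.
\end{cases}
\]
Define $\sW_t^\lambda$ and $\sD_t^\lambda$ from $X^\lambda$ in the same way. These formulae give
\begin{gather}
\sW_t^\lambda[g]-\sW_t^\lambda[g']=\int_0^1\sD_t^\lambda[g'+r(g-g')](g-g')\,\dd r,\label{D1}\\
0\le\sD^\lambda_t[g]\le\sD_t^\lambda[g']\le\sD_t^\lambda[0]=\e^{\lambda t}\sQ_t\qquad\text{if }g'\le g.\label{D2}
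\end{gather}
In particular $\sW_t$ is monotone, and
\begin{equation}\label{sub}
\sD_t[g]g\le\sW_t[g]\le\sQ_tg,\qquad\sW_t[\theta g]\ge\theta\sW_t[g],\quad\theta\in[0,1].
\end{equation}
By dominated convergence, $\sD_t[g]f$ is continuous under bounded pointwise convergence of $(g,f)$. Differentiating $\sW_{t+s}=\sW_t\circ\sW_s$ by means of \eqref{D1} therefore gives
\begin{equation}\label{chain}
\sD_{t+s}[g]=\sD_t[\sW_s[g]]\,\sD_s[g],\qquad\|g\|<1.
\end{equation}
We identify numbers with constant functions. The definition also shows that $b\mapsto\sD_t[b]1(x)$ is convex on $[0,1]$.

Put $h_t=u_t/\varphi$ and $a_t=\pi(h_t)=\ip{u_t}\tp$ for $t>0$.

\begin{lemma}\label{tozero}
We have $\|h_t\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
First, $u_t$ is bounded for large $t$. This needs proof only for an SP. If it failed, we could choose $x_n$ with $u_n(x_n)\ge2^n$. Since $u_t$ decreases in $t$, the measure $\mu=\sum2^{-n}\delta_{x_n}$ would have $\ip{u_t}\mu=\infty$ for all $t$, contrary to (A3).

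By (A3) and bounded convergence, $a_t\to0$. Finally $u_{t+s}=\sU_s[u_t]\le\sT_su_t$, so (A2) gives $\limsup_s\|h_{t+s}\|\le a_t$.
\end{proof}

By (A2), $\sQ_t(x,\cdot)\to\pi$ in total variation, uniformly in $x$. Our results are invariant under a linear change of time. We may thus assume that, with $\rho=1/25$,
\begin{equation}\label{mix}
\|\sQ_nf-\pi(f)\|\le\rho^n\|f\|,\qquad n\ge1,\ f\in B(E).
\end{equation}
We omit the time index when it equals $1$.

Let $|\sQ-\pi|$ be the variation of the signed kernel $\sQ(x,\cdot)-\pi$. It is a kernel because the $\sigma$-field of $E$ is countably generated. Put
\[
\sS=\tfrac12(\sQ+|\sQ-\pi|),\qquad\sG=\sum_{n\ge0}(\tfrac54\sS)^n .
\]
Then $\sS1\le3/5$ and $\sG1\le4$. If $\sK$ is a kernel with $0\le\sK\le\sQ$, then $|\sK-\frac12\sQ|\le\frac12\sQ$. Hence, for functions $f$ and signed measures $\tau$,
\begin{equation}\label{contr}
|\sK f|\le\sS|f|\ \text{ if }\pi(f)=0,\qquad|\tau\sK|\le|\tau|\sS\ \text{ if }\tau(E)=0 .
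\end{equation}

All our errors will be measured by
\[
\eps(b)=1-\pi(\sD[b]1),\qquad b\in[0,1].
\]
This function is continuous, non-decreasing and concave, with $\eps(0)=0$. Also $\eps(1)>0$, for otherwise \eqref{D1} would give $a_n\ge\pi(\sW_n[1])=1$ for all $n$. Thus
\begin{equation}\label{epsc}
\eps(\theta b)\ge\theta\eps(b)\ \text{ for }\theta\in[0,1],\qquad b\le C\eps(b).
\end{equation}
Fix $b_*\in(0,1)$ with $\eps(b_*)\le1/60$. The loss $\sN[g]=\sQ g-\sW[g]$ satisfies, by \eqref{D1} and \eqref{D2},
\begin{equation}\label{loss}
0\le\sN[g]-\sN[g']\le(\sQ-\sD[b])(g-g'),\qquad\pi(\sN[g])\le b\eps(b),
\end{equation}
whenever $0\le g'\le g\le b$.

Call $g\in B^+(E)$ \emph{flat} if $0<\|g\|\le2\pi(g)$. In that case $|g-\pi(g)|\le\pi(g)$, so $|\sQ_ng-\pi(g)|\le\rho^n\pi(g)$. The next lemma is a ratio limit theorem of a familiar kind (compare \cite{VDT,CKM}), which we need for differences of solutions.

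\begin{lemma}\label{ratio}
Let $0\le g'\le g\le b_*$ and $y_t=\sW_t[g]-\sW_t[g']$.
\begin{enumerate}
\item[\rm(i)] If none of $y_0,y_1,\dots$ is flat, then $\|y_t\|\le(3/5)^{\lfloor t\rfloor}$.
\item[\rm(ii)] If $y_0$ is flat, then $y_t$ is flat for all $t\ge1$. Moreover, for $s\ge0$ and $\mu\in M(E)$,
\[
\frac{\pi(y_{t+s})}{\pi(y_t)}\to1,\qquad\frac{\ip{\varphi y_t}\mu}{\pi(y_t)}\to\ip\varphi\mu,\qquad t\to\infty,
\]
uniformly over all such pairs $(g,g')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_t=b_*\wedge\|h_t\|$, so that $\sW_t[g]\le b_t$. By \eqref{D1} and \eqref{D2},
\[
\sD_s[b_t]y_t\le y_{t+s}\le\sQ_sy_t .
\]
So $\|y_t\|$ and $\pi(y_t)$ are non-increasing. If $y_n$ is not flat, then $\|y_{n+1}\|\le(\frac12+\rho)\|y_n\|$ by \eqref{mix}. This proves (i).

If $y_t$ is flat, then
\begin{equation}\label{flatstep}
0\le\sQ_sy_t-y_{t+s}\le2\pi(y_t)(1-\sD_s[b_t]1).
\end{equation}
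With $s=1$ we get $\pi(y_{t+1})\ge\frac{29}{30}\pi(y_t)$ and $\|y_{t+1}\|\le(1+\rho)\pi(y_t)$. So every $y_n$ is flat. For $t\in[n+1,n+2]$ we have $\|y_t\|\le(1+\rho)\pi(y_n)$ and $\pi(y_t)\ge(\frac{29}{30})^2\pi(y_n)$, so $y_t$ is flat too.

For fixed $s$, the function $1-\sD_s[b_t]1$ tends to $0$ boundedly and pointwise, and it does not depend on $(g,g')$. Integrating \eqref{flatstep} against $\pi$ gives the first limit. For integer $s\ge1$ we also get
\[
|y_{t+s}/\pi(y_t)-1|\le\rho^s+2(1-\sD_s[b_t]1).
\]
Integrate against $\varphi\mu$, and let $t\to\infty$ and then $s\to\infty$.
\end{proof}

\subsection{The slightly supercritical processes}

\begin{lemma}\label{haldane}
For small $\lambda>0$, the function $p$ is positive and non-decreasing, and $p(0+)=0$. The profile $v_\lambda=u_\infty^\lambda/(p(\lambda)\varphi)$ satisfies $\pi(v_\lambda)=1$, and $\|v_\lambda\|\to1$ as $\lambda\to0$. For small $a>0$,
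\begin{equation}\label{keps}
\eps(a)/5\le\kappa(a)\le32\,\eps(a).
\end{equation}
\end{lemma}

\begin{proof}
Write $h=u_\infty^\lambda/\varphi$. By Lemma \ref{comp}(i),
\begin{equation}\label{hl}
h\le u_t^\lambda/\varphi\le\e^{\lambda t}h_t ,
\end{equation}
so $\|h\|\to0$ as $\lambda\to0$. Letting $s\to\infty$ in $u^\lambda_{t+s}=\sU_t^\lambda[u_s^\lambda]$ gives $\sW_t^\lambda[h]=h$. For small $\lambda'<\lambda$, Lemma \ref{comp}(ii) gives $u_\infty^{\lambda'}\le\sU_t^\lambda[u_\infty^{\lambda'}]\le u_t^\lambda$. So $p$ is non-decreasing near $0$.

Let $a$ be small and $\lambda=32\eps(a)$, and let $g$ be flat with $\pi(g)=a$. By Lemma \ref{comp}(iii) with $c=\lambda/2$, and by \eqref{epsc} and \eqref{loss},
\[
\pi(\sW^\lambda[g])\ge\pi(\sW[\e^{\lambda/2}g])\ge(1+16\eps(a))a-4a\eps(4a)\ge a .
\]
Also $\sW^\lambda[g]\le\e^\lambda(1+\rho)a\le2a$. Hence $\sW^\lambda[g]$ dominates a flat function with mean $a$, namely a multiple of itself. Starting from $g=a$ and iterating, we get $\ip{u_n^\lambda}\tp\ge a$ for all $n$, and so $p(\lambda)\ge a$. This proves the positivity of $p$ and the upper bound in \eqref{keps}.

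Next, $v_\lambda\le\e^{\lambda n}\sQ_nv_\lambda\le\e^{\lambda n}(1+\rho^n\|v_\lambda\|)$. Letting $\lambda\to0$ and then $n\to\infty$ gives $\|v_\lambda\|\to1$. In particular $h$ is flat for small $\lambda$.

Finally, let $\lambda$ be small and $a=p(\lambda)$. Lemma \ref{comp}(i) and (ii) give
\begin{equation}\label{sand}
\e^{-\lambda t}h\le\sW_t[h]\le h .
\end{equation}
Taking $t=1$, we obtain $\pi(\sN[h])\le\lambda a$ and $(a-h)^+\le\rho a+\sN[h]$. By \eqref{loss},
\[
\sN[a]\le\sN[a\wedge h]+(\sQ-\sD[a])(a-h)^+\le\sN[h]+\rho a(1-\sD[a]1)+\sQ\sN[h].
\]
On the other hand, $\pi(\sN[a])=\int_0^a\eps(b)\dd b\ge a\eps(a)/2$. Therefore $(\frac12-\rho)\eps(p(\lambda))\le2\lambda$, which gives the lower bound in \eqref{keps}.
\end{proof}

The constant family $u_\infty^\lambda$ has drift $\sF^\lambda[u_\infty^\lambda]$. Integrating against $\tp$ gives
\begin{equation}\label{balance}
\ip{\sA[u_\infty^\lambda]}\tp=\lambda\ip{u_\infty^\lambda(1-u_\infty^\lambda)}\tp=\lambda p(\lambda)\big(1+O(p(\lambda))\big).
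\end{equation}
We also record that
\begin{equation}\label{logw}
\log w(t)=\log a_0-\int_0^t\kappa(w(s))\dd s .
\end{equation}
Thus $\log w$ is convex and decreasing, and $w(t+s)\sim w(t)$ for each fixed $s$.

\section{Proof of Theorem \ref{K}}

We follow the flow $\sW_t$ through multiples of the profiles $v_\lambda$, lowering $\lambda$ in small steps. The first lemma bounds the cost of one change of profile by an integral against a fixed measure of small mass. The second bounds the sum of the integrands.

For $0\le g\le b_*$, let $m_t(g)=\pi(\sD_t[g]1)$ and $\pi_{t,g}=\pi\sD_t[g]/m_t(g)$.

\begin{lemma}\label{stab}
For each $b\in(0,b_*]$ there is a measure $\omega_b$, of mass at most $15\eps(b)$, such that for all $t\ge0$ and $0\le g\le b$,
\begin{equation}\label{left}
|\pi_{t,g}-\pi|\le\omega_b,\qquad m_{t+1}(g)\ge(1-2\eps(b))\,m_t(\sW[g]).
\end{equation}
If $g,g'\le b$ are flat and $\pi(g)=\pi(g')=a$, then for all $t\ge0$,
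\begin{equation}\label{cost}
\big|\log\pi(\sW_t[g])-\log\pi(\sW_t[g'])\big|\le\frac2a\,\omega_b(|g-g'|).
\end{equation}
\end{lemma}

\begin{proof}
Write $\eps=\eps(b)$, $\eta=1-\sD[b]1$ and $\xi=\pi-\pi\sD[b]$. Then $0\le\eta\le1$ and $\pi(\eta)=\eps$, and $\xi$ is a positive measure of mass $\eps$. Define $\omega_b=\frac54(\xi+2\eps\pi)\sG$. Its mass is at most $15\eps$, and
\[
\omega_b=\tfrac54(\xi+2\eps\pi+\omega_b\sS).
\]
We prove by induction on $\lfloor t\rfloor$ that, for all $0\le g\le b$,
\begin{equation}\label{ind}
|\pi_{t,g}-\pi|\le\omega_b\qquad\text{and}\qquad\pi_{t,g}(\eta)\le2\eps .
\end{equation}
For $t\le1$, \eqref{D2} and \eqref{chain} give
\[
\pi\ge\pi\sD_t[g]\ge\pi\sD_{1-t}[\sW_t[b]]\sD_t[b]=\pi-\xi .
\]
So $m_t(g)\ge1-\eps$, whence $|\pi_{t,g}-\pi|\le\frac54(\xi+\eps\pi)$ and $\pi_{t,g}\le\frac54\pi$. This gives \eqref{ind}.

Suppose that \eqref{ind} holds at time $t$. Put $\nu=\pi_{t,\sW[g]}$, $\sK=\sD[g]$ and $m=\nu(\sK1)$. By \eqref{chain}, $\pi_{t+1,g}=\nu\sK/m$ and $m=m_{t+1}(g)/m_t(\sW[g])$. We have $m\ge1-\nu(\eta)\ge1-2\eps\ge4/5$. Moreover
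\[
m(\pi_{t+1,g}-\pi)=(\nu-\pi)\sK+(\pi\sK-\pi)+(1-m)\pi .
\]
By \eqref{contr}, $|\pi_{t+1,g}-\pi|\le\frac54(\omega_b\sS+\xi+2\eps\pi)=\omega_b$. By \eqref{mix},
\[
\pi_{t+1,g}(\eta)\le\tfrac54\nu(\sQ\eta)=\tfrac54\big(\eps+(\nu-\pi)(\sQ\eta-\eps)\big)\le\tfrac54(1+15\rho)\eps=2\eps .
\]
This proves \eqref{ind} and \eqref{left}.

For \eqref{cost}, let $g_r=g'+r(g-g')$. Since $g_r\le2a$, we have $\pi_{t,g_r}(g_r)\ge a-30a\eps\ge a/2$. Using \eqref{D1}, \eqref{sub} and $\pi(g-g')=0$, we get
\[
\Big|\frac{\dd}{\dd r}\log\pi(\sW_t[g_r])\Big|\le\frac{|\pi_{t,g_r}(g-g')|}{\pi_{t,g_r}(g_r)}\le\frac2a\,\omega_b(|g-g'|).\qedhere
\]
\end{proof}

\begin{lemma}\label{BV}
There is $\lambda_*>0$ such that, whenever $\lambda_*\ge\lambda_1\ge\dots\ge\lambda_n>0$,
\[
\sum_{j=1}^{n-1}|v_{\lambda_j}(x)-v_{\lambda_{j+1}}(x)|\le16,\qquad x\in E.
\]
\end{lemma}

\begin{proof}
Choose $\lambda_*\le1/6$ so that, on $(0,\lambda_*]$, $p$ is non-decreasing with values in $(0,1/4]$ and $v_\lambda\le2$. For $0<a\le1/4$ and $0\le f\le2$, put $\Phi(\lambda,a,f)=\sW^\lambda[af]/a$. This function takes values in $[0,3]$, and $v_\lambda=\Phi(\lambda,p(\lambda),v_\lambda)$.

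Fix $0<\lambda'\le\lambda\le\lambda_*$. Write $a=p(\lambda)$, $a'=p(\lambda')$, $v=v_\lambda$ and $v'=v_{\lambda'}$. We change the arguments of $\Phi$ one at a time. Since $\pi(v-v')=0$ and $\e^\lambda\le5/4$, equations \eqref{D1}, \eqref{D2} and \eqref{contr} give
\[
|\Phi(\lambda,a,v)-\Phi(\lambda,a,v')|\le\tfrac54\sS|v-v'| .
\]
By Lemma \ref{comp}(i) and (ii),
\[
0\le\Phi(\lambda,a,f)-\Phi(\lambda',a,f)\le3(\lambda-\lambda').
\]
The map $f\mapsto\Phi(\lambda',a',f)-\Phi(\lambda',a,f)$ vanishes at $0$. It is monotone, because its derivative is the positive kernel $\sD^{\lambda'}[a'f]-\sD^{\lambda'}[af]$. Consequently
\begin{align*}
0\le\Phi(\lambda',a',v')-\Phi(\lambda',a,v')&\le\Phi(\lambda',a',2)-\Phi(\lambda',a,2)\\
&\le\Phi(\lambda',a',2)-\Phi(\lambda,a,2)+3(\lambda-\lambda').
\end{align*}
Let $Y_\lambda=6\lambda-\Phi(\lambda,p(\lambda),2)$, a function with values in $[-3,1]$. The three estimates add up to
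\[
|v-v'|\le\tfrac54\sS|v-v'|+Y_\lambda-Y_{\lambda'} .
\]
Iteration gives $|v-v'|\le\sG(Y_\lambda-Y_{\lambda'})$. These bounds telescope, and the sum in the lemma is at most $\sG(Y_{\lambda_1}-Y_{\lambda_n})\le16$.
\end{proof}

The next estimate is the core of the paper. Its error does not depend on $t$.

\begin{lemma}\label{key}
There are $a_*>0$ and $C_*<\infty$ such that, for every flat $g$ with $a=\pi(g)\le a_*$,
\[
\sup_{t\ge0}\big|\log\pi(\sW_t[g])-\log w(t+R(a))\big|\le C_*\kappa(a).
\]
\end{lemma}

\begin{proof}
Write $\Lambda_t(g)=\log\pi(\sW_t[g])$. This is continuous in $t$, because
$\pi(\sW_t[g])=\pi(g)-\int_0^t\ip{\sA[\sU_s[\varphi g]]}\tp\dd s$.
By \eqref{epsc} and \eqref{keps}, $\omega_{2a}(E)\le C\kappa(a)$. In view of \eqref{cost} we may therefore take $g=a$.

Fix $a'\in(0,a)$ and a large $n$. Put $d=n^{-1}\log(a/a')$ and $b_j=a\e^{-jd}$, so that $b_0=a$ and $b_n=a'$. Take any $\lambda_*\ge\lambda_1\ge\dots\ge\lambda_n>0$ and $t_1,\dots,t_n\ge0$. Write $v^0=1$, $v^j=v_{\lambda_j}$ and $s_j=\sum_{i>j}t_i$. Then
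\begin{align*}
\Lambda_{s_0}(a)-\log a'={}&\sum_{j=1}^n\big[\Lambda_{s_j}(\sW_{t_j}[b_{j-1}v^j])-\Lambda_{s_j}(b_jv^j)\big]\\
&+\sum_{j=0}^{n-1}\big[\Lambda_{s_j}(b_jv^j)-\Lambda_{s_j}(b_jv^{j+1})\big].
\end{align*}
By Lemmas \ref{stab} and \ref{BV}, the second sum is at most
\[
2\,\omega_{2a}\Big(\sum_{j=0}^{n-1}|v^j-v^{j+1}|\Big)\le34\,\omega_{2a}(E)\le C\kappa(a)
\]
in absolute value. We now make two choices of $(\lambda_j,t_j)$, each of which fixes the sign of the first sum.

\emph{Lower bound.} Take $\lambda_j=\kappa(b_{j-1})+1/n$ and $t_j=d/\lambda_j$. Then $p(\lambda_j)\ge b_{j-1}$, so \eqref{sub} and \eqref{sand} give
\[
\sW_{t_j}[b_{j-1}v^j]\ge\e^{-\lambda_jt_j}b_{j-1}v^j=b_jv^j .
\]
The first sum is thus non-negative. As $n\to\infty$, the Riemann sum $s_0$ tends to $R(a')-R(a)$. Given $t>0$, choose $a'$ to be $\underline a:=w(t+R(a))$. This gives $\Lambda_t(a)\ge\log\underline a-C\kappa(a)$.

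\emph{Upper bound.} Take $\lambda_j=(1-1/n)\kappa(b_j)$, $c_j=\lambda_j(1-2b_j)$ and $t_j=d/c_j$. Then $p(\lambda_j)<b_j$ and $u_\infty^{\lambda_j}\le2b_j$. Lemma \ref{comp}(iii) gives $\sW_{t_j}[\e^dp(\lambda_j)v^j]\le p(\lambda_j)v^j$. Scaling by $b_j/p(\lambda_j)\ge1$ and using \eqref{sub}, we obtain
\[
\sW_{t_j}[b_{j-1}v^j]\le b_jv^j .
\]
The first sum is now non-positive. Choose $a'$ to be the solution $\overline a$ of
\[
\int_{\overline a}^a\frac{\dd b}{b\kappa(b)(1-2b)}=t .
\]
Then $s_0\to t$, and so $\Lambda_t(a)\le\log\overline a+C\kappa(a)$.

It remains to compare the two levels. We have $\underline a\le\overline a$ and, for $a\le1/4$,
\[
\frac{\log(\overline a/\underline a)}{\kappa(\overline a)}\le\int_{\underline a}^{\overline a}\frac{\dd b}{b\kappa(b)}=\int_{\overline a}^a\frac{2\,\dd b}{\kappa(b)(1-2b)}\le\frac{4a}{\kappa(\overline a)} .
\]
Hence $\log(\overline a/\underline a)\le4a\le C\kappa(a)$, by \eqref{epsc} and \eqref{keps}.
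\end{proof}

\begin{proof}[Proof of Theorem \ref{K}]
(i) By \eqref{hl}, $a_t\ge\e^{-\lambda t}p(\lambda)$ for every small $\lambda$, so $a_t$ does not decay exponentially. For large $s$ we have $h_s\le b_*$ and $h_{s+t}=\sW_t[h_s]$. Lemma \ref{ratio}, with $g'=0$, shows that $h_t$ is flat for all large $t$ and that
\begin{equation}\label{umu}
\ip{u_t}\mu\sim\ip\varphi\mu a_t,\qquad\mu\in M(E)\setminus\{0\}.
\end{equation}
By Lemma \ref{key} there is $t_0$ such that
\begin{equation}\label{track}
\big|\log a_t-\log w(t-s+R(a_s))\big|\le C_*\kappa(a_s),\qquad t\ge s\ge t_0 .
\end{equation}
Let $t\to\infty$, using \eqref{logw}, and then let $s\to\infty$. We obtain $a_t\sim w(t)$. Together with \eqref{ext} and \eqref{umu}, this proves (i).

(ii) Fix $T>0$ and $\theta\in(\frac12,1)$. By Lemma \ref{key} and \eqref{logw}, if $g$ is flat and $a=\pi(g)$ is small enough, then
\begin{equation}\label{short}
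T\kappa(\theta a)-2C_*\kappa(a)\le1-\pi(\sW_T[g])/a\le(T+C_*)\kappa(a).
\end{equation}
For $g=a$, the middle term equals $q(a)=\int_0^1(1-\pi(\sD_T[za]1))\dd z$. This is concave in $a$ and vanishes at $0$, so $q(\theta a)\ge\theta^2q(a/\theta)$. Also $\kappa(2a)\le C\kappa(a)$ by \eqref{keps}. Hence $(T+C_*)\kappa(\theta a)\ge\theta^2(T-C')\kappa(a)$ for small $a$. Since $T$ is arbitrary,
\[
\liminf_{a\to0}\kappa(\theta a)/\kappa(a)\ge\theta^2 .
\]
It follows that $\kappa(a_t)\sim\kappa(w(t))$. Taking $g=h_t$ in \eqref{short} and letting $\theta\uparrow1$, we also get
\begin{equation}\label{incr}
\limsup_{t\to\infty}\Big|\frac{a_t-a_{t+T}}{a_t\kappa(a_t)}-T\Big|\le2C_* .
\end{equation}

Now let $y_t=h_t-h_{t+r}$. Since $a_t=\sum_{j\ge0}\pi(y_{t+jr})$, the norm $\|y_t\|$ does not decay exponentially. By Lemma \ref{ratio}, $y_t$ is eventually flat, and
\[
a_t-a_{t+nr}\sim n\pi(y_t),\qquad\ip{u_t-u_{t+r}}\mu\sim\ip\varphi\mu\pi(y_t).
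\]
Put $T=nr$ in \eqref{incr}, divide by $n$, and let $n\to\infty$. This gives $\pi(y_t)\sim ra_t\kappa(a_t)$. By \eqref{ext}, $\PP_\mu(t<\zeta\le t+r)\sim\ip{u_t-u_{t+r}}\mu$, and (ii) follows.

(iii) Take $t_0$ large. By continuity we can choose $t_j\uparrow\infty$ with $\eps(a_{t_j})=2^{-j}\eps(a_{t_0})$. Let $t\in[t_j,t_{j+1}]$ and $b=w(t-t_j+R(a_{t_j}))$. By \eqref{track} and \eqref{keps},
\[
|\log(a_t/b)|\le C\eps(a_t)\le\log2 .
\]
Between $a_t$ and $b$ we therefore have $\kappa\ge\kappa(a_t/2)\ge\eps(a_t)/10$. Hence
\[
|R(a_t)-R(a_{t_j})-(t-t_j)|=|R(a_t)-R(b)|\le10C .
\]
Summing over the intervals gives $R(a_t)=t+O(\log(1/\eps(a_t)))$.

By \eqref{loss} and flatness, $a_{t+1}\ge a_t(1-4\eps(a_t))$. By \eqref{epsc}, $\eps(a_{t+1})\ge\eps(a_t)(1-4\eps(a_t))$, so that $1/\eps(a_{t+1})\le1/\eps(a_t)+8$. Thus $1/\eps(a_t)=O(t)$ and $R(a_t)=t+O(\log t)$.
\end{proof}

\section{Proof of Theorem \ref{Y}}

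\subsection{The size of the population}

\begin{proof}[Proof of Theorem \ref{Y}{\rm(i)}]
We may assume that $\ip f\tp=1$. Let $f_\theta=1-\e^{-\theta f}$ for a BMP and $f_\theta=\theta f$ for an SP. Since $\sU_t[f_\theta]\le u_t$, the branching property gives $\EE_\mu[1-\e^{-\theta\ip f{X_t}}]\sim\ip{\sU_t[f_\theta]}\mu$ uniformly in $\theta$. By Theorem \ref{K}(i), it is enough to show that for every non-zero $\mu\in M(E)$,
\begin{equation}\label{unif}
\sup_{\theta>0}\Big|\log\frac{\ip{\sU_t[f_\theta]}\mu}{\ip\varphi\mu\,w(t+R(\theta))}\Big|\to0 .
\end{equation}

By (A2), fix $r$ with $\sT_rf\le\frac32\varphi$. Put $g_\theta=\sU_r[f_\theta]/\varphi$ and $c_\theta=\pi(g_\theta)$. Then $g_\theta\le\frac32\theta$, and $g_\theta/\theta\to\sT_rf/\varphi$ pointwise as $\theta\to0$. So $c_\theta\sim\theta$, and $g_\theta$ is flat for small $\theta$. For such $\theta$, Lemma \ref{key}, \eqref{logw} and the convexity of $\log w$ give
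\[
\Big|\log\frac{\pi(\sW_{t-r}[g_\theta])}{w(t+R(\theta))}\Big|\le C_*\kappa(c_\theta)+|\log(c_\theta/\theta)|+r\kappa(w(t-r)).
\]
Given $\delta>0$, choose a small $\theta_0$ so that the first two terms add up to at most $\delta$ for all $\theta\le\theta_0$. We have $\sU_t[f_\theta]=\varphi\sW_{t-r}[g_\theta]$. By the uniformity in Lemma \ref{ratio}(ii), the supremum in \eqref{unif}, restricted to $\theta\le\theta_0$, has upper limit at most $\delta$.

For $\theta>\theta_0$,
\[
\sU_t[f_{\theta_0}]\le\sU_t[f_\theta]\le u_t,\qquad w(t+R(\theta_0))\le w(t+R(\theta))\le w(t).
\]
Since $w(t+R(\theta_0))\sim w(t)$ and $\ip{u_t}\mu\sim\ip\varphi\mu w(t)$, the same bound holds on this range. This proves \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We follow the single-type arguments of \cite{P,RYZ}.

(i) By Karamata's theorem \cite[Section 1.5]{BGT}, $R(a)\sim1/(\alpha\kappa(a))$. So $\kappa(w(t))\sim1/(\alpha t)$, the inverse $w$ has index $-1/\alpha$, and $R(cw(t))\sim c^{-\alpha}t$ for $c>0$. Hence $w(t+R(cw(t)))/w(t)\to(1+c^{-\alpha})^{-1/\alpha}$. Apply Theorem \ref{Y}(i) with $\theta=w(t)$.

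(ii) By the uniform convergence theorem for slowly varying functions,
\begin{equation}\label{Pi}
\kappa(a)\big(R(xa)-R(a)\big)\to\log(1/x),\qquad a\to0,\ x>0 .
\end{equation}
Hence $\kappa(a)R(a)\to\infty$, and $R$ is slowly varying. By monotonicity, \eqref{Pi} also gives $w(t+y_t/\kappa(w(t)))/w(t)\to\e^{-y}$ whenever $y_t\to y$.

Put $Z_t=w\big(y/\kappa(w(t))\big)\ip f{X_t}$. These facts and Theorem \ref{Y}(i) show that $\EE_\mu[1-\e^{-cZ_t}\,|\,\zeta>t]\to\e^{-y}$ for every $c>0$. Since
\[
(1-\e^{-c})\mathbf 1_{\{Z_t>1\}}\le1-\e^{-cZ_t}\le c+\mathbf 1_{\{Z_t>1\}},
\]
we get $\PP_\mu(Z_t>1\,|\,\zeta>t)\to\e^{-y}$. The event $\{Z_t>1\}$ is the one in the statement.
\end{proof}

\subsection{The composition of the population}

When $\alpha=0$, constant multiples of $f$ are indistinguishable in the limit just obtained. So part (ii) of Theorem \ref{Y} needs a separate argument.

\begin{lemma}\label{lf}
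For $f\in B^+(E)$, we have $\pi_{t,g}(f/\varphi)\to\ip f\tp$ as $t\to\infty$ and $\|g\|\to0$ jointly.
\end{lemma}

\begin{proof}
If $f/\varphi$ is bounded, use \eqref{left}. In general, write $f=f\wedge(n\varphi)+f_n$. By \eqref{chain} and the second part of \eqref{left}, for an integer $r\le t$,
\[
\pi_{t,g}(f_n/\varphi)\le\|\sT_rf_n/\varphi\|\,\frac{m_{t-r}(\sW_r[g])}{m_t(g)}\le\frac{\|\sT_rf_n/\varphi\|}{(1-2\eps(\|g\|))^r}.
\]
By (A2), the numerator tends to $\ip{f_n}\tp$ as $r\to\infty$, and this tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Y}{\rm(ii)}]
For large $t$ the function $u_t$ is finite, which forces $l_t=0$ for an SP. In both models $L_t(x,\cdot)$ then has mass $u_t(x)$, so $\mathbf L_t=a_t^{-1}\int\tp(\dd x)L_t(x,\cdot)$ is a probability measure. We first prove the claim under $\mathbf L_t$.

Let $k$ be measurable with $1\le k\le2$, and let $\theta$ be small. Put $g=(1-\e^{-\theta\varphi k})/\varphi$ for a BMP and $g=\theta k$ for an SP, so that $g\le2\theta$. By the definition of $\sD_t$,
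\[
a_t\int\ip f\nu\e^{-\theta\ip{\varphi k}\nu}\mathbf L_t(\dd\nu)
\]
lies between $\e^{-2\theta}m_t(g)\pi_{t,g}(f/\varphi)$ and $m_t(g)\pi_{t,g}(f/\varphi)$. Apply this to $f$ and to $\varphi k$, and use Lemma \ref{lf}. For each $\delta>0$ we find $\theta_0$ such that, for $\theta\le\theta_0$ and large $t$,
\[
\int\ip f\nu\e^{-\theta\ip{\varphi k}\nu}\mathbf L_t(\dd\nu)\le\Big(\frac{\ip f\tp}{\pi(k)}+\delta\Big)\int\ip{\varphi k}\nu\e^{-\theta\ip{\varphi k}\nu}\mathbf L_t(\dd\nu).
\]
Integration over $\theta\in(0,\theta_0)$ yields
\[
\int\frac{\ip f\nu}{\ip{\varphi k}\nu}\big(1-\e^{-\theta_0\ip{\varphi k}\nu}\big)\mathbf L_t(\dd\nu)\le\frac{\ip f\tp}{\pi(k)}+\delta .
\]
By \eqref{unif} with $\mu=\tp$, the factor in brackets on the left tends to $1$ in $\mathbf L_t$-mean. Thus
\begin{equation}\label{meanratio}
\limsup_{t\to\infty}\int\Big(2\wedge\frac{\ip f\nu}{\ip{\varphi k}\nu}\Big)\mathbf L_t(\dd\nu)\le\frac{\ip f\tp}{\pi(k)} .
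\end{equation}

Let $Z=\ip{\varphi k}\nu/(\pi(k)\ip\varphi\nu)$. Use \eqref{meanratio} with $(f,k)$ replaced by $(\varphi k,1)$ and by $(\varphi,k)$. It shows that the non-negative variable $Z+Z^{-1}-2$ has mean tending to $0$, so $Z\to1$ in probability. By linearity, the claim holds under $\mathbf L_t$ whenever $f/\varphi$ is bounded. For general $f$, apply \eqref{meanratio} with $k=1$ to the remainder $f-f\wedge(n\varphi)$, and let $n\to\infty$.

It remains to pass to $\PP_\mu$. Let
\[
B=\{\nu\ne0:|\ip f\nu/\ip\varphi\nu-\ip f\tp|>\delta\},
\]
so that $\mathbf L_t(B)\to0$. Fix an integer $r$. Given $X_r$, the measure $X_t$ is distributed as a sum of a finite number $J$ of non-zero clusters, with intensity $\int X_r(\dd x)L_{t-r}(x,\cdot)$. These are the surviving families for a BMP, and the points of a Poisson process for an SP. Since $\mathbf 1_{\{J\ge2\}}\le J-\mathbf 1_{\{J\ge1\}}$,
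\[
\PP_\mu(X_t\in B)\le\ip{\sT_r[L_{t-r}(\cdot,B)]}\mu+\big(\ip{\sT_ru_{t-r}}\mu-\PP_\mu(\zeta>t)\big).
\]
We have $L_{t-r}(\cdot,B)/\varphi\le h_{t-r}\le2a_{t-r}$. By \eqref{mix} and Theorem \ref{K}(i), each of the two terms is at most $(2\rho^r+o(1))\PP_\mu(\zeta>t)$. Let $r\to\infty$.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop}}

Write $a=p(\lambda)$ and $v=v_\lambda$, and let $\lambda\to0$.

\medskip\noindent(i) By the semigroup property, the hypothesis extends from $[0,1]$ to any bounded time interval. By \eqref{sand} and the evolution equation,
\[
v\ge a^{-1}\sW_n[av]\ge\sQ_nv-2\int_0^n\sQ_sk_{2a}\,\dd s\ge1-\rho^n-o(1),
\]
uniformly on $E$. With Lemma \ref{haldane}, this gives $\|v-1\|\to0$. By \eqref{Ascale}, \eqref{balance} and the monotonicity of $\sA$, we obtain $\lambda\sim\bar\kappa(p(\lambda))$. Now $\bar\kappa$ is non-decreasing, $p(\lambda)<b$ for $\lambda<\kappa(b)$, and $p(\lambda)\ge b$ for $\lambda$ slightly above $\kappa(b)$. Letting $\lambda\to\kappa(b)$ from either side gives $\kappa(b)\sim\bar\kappa(b)$.

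Under (H5) we have $\|k_b\|\le Cb^\delta$. For a BMP this follows from
\[
\sA[b\varphi](x)\le b\beta(x)\,\mathcal E_x\Big[\sum_i\varphi(x_i)\big(1\wedge(N-1)b\big)\Big],
\]
and for an SP from $\e^{-z}-1+z\le z^2\wedge z^{1+\delta}$.

If instead $\beta\sm[\varphi]/\varphi$ is bounded, then $\|k_b\|\le C$ for $b\le1$. Under (H2), for each $r\in(0,1)$,
\[
\Big\|\int_0^1\sQ_sk_b\,\dd s\Big\|\le Cr+(1+\Delta_r)\bar\kappa(b).
\]
Since $\bar\kappa(0+)=0$ by dominated convergence, the condition again holds.

\medskip\noindent(ii) Here $\|k_b\|\to0$, so by (i) we have $\|v-1\|\to0$ and $\lambda\sim\bar\kappa(a)$. Slow variation gives $a=o(\lambda)$. As branching is local, the stationary equation reads
\[
v=\sQ_tv+\int_0^t\sQ_sj\,\dd s,\qquad j(x)=\lambda v(x)(1-u_\infty^\lambda(x))-v(x)k_{av(x)}(x),
\]
and $\pi(j)=0$. Since $k_{a/2}\le k_{av}\le k_{2a}$, we have $j/\lambda\to1-k$ boundedly and pointwise. Letting $t\to\infty$ and using \eqref{mix}, we get
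\[
\frac{v-1}\lambda\to-\int_0^\infty(\sQ_sk-1)\dd s
\]
in the same sense.

The function $b\mapsto bk_b(x)$ is convex. Its slope between $a$ and $av(x)$ therefore lies between $2k_{a/2}(x)-k_{a/4}(x)$ and $2k_{4a}(x)-k_{2a}(x)$. After division by $\lambda$, both bounds tend boundedly to $k(x)$. Hence
\[
\frac{vk_{av}-k_a}{\lambda^2}\to-k\int_0^\infty(\sQ_sk-1)\dd s
\]
boundedly and pointwise. Integrating against $\pi$ and using \eqref{balance} gives $\lambda-\bar\kappa(a)=-(\sigma+o(1))\lambda^2$. Thus $1/\lambda-1/\bar\kappa(p(\lambda))\to\sigma$. Passing to the inverse as in (i) proves the first assertion.

It follows that $R(b)-\bar R(b)=(\sigma+o(1))\log(1/b)$. Since $\bar R(\bar w(t))=t=R(w(t))$,
\[
\bar\kappa(w(t))\big(\bar R(\bar w(t))-\bar R(w(t))\big)\to c\sigma .
\]
By \eqref{Pi} for $\bar\kappa$ and the monotonicity of $\bar R$, we get $\bar w(t)/w(t)\to\e^{-c\sigma}$. Theorem \ref{K}(i) completes the proof.\qed

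\end{document}
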